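\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{theorem1}{Theorem \ref{main}}
\newtheorem*{theorem2}{Theorem \ref{wgt}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Qq}{{\mathbb Q}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Ff}{{\mathbb F}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
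\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\vect}{\operatorname{Vect}}
\newcommand{\svect}{\operatorname{sVect}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[Dimensions that force nilpotency]{On the dimensions that force a modular
category to be nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Modular category; nilpotent fusion category; weakly group-theoretical
fusion category; block; Tannakian category}
\subjclass[2020]{18M20; 16T05}

\begin{abstract}
Let $N=dm^2$ with $d$ square-free, and suppose that $m$ divides $p^aq^br$, where
$p,q,r$ are primes. We prove that every modular category of Frobenius-Perron
dimension $N$ is weakly group-theoretical. We also prove that all these
categories are integral and nilpotent if and only if $m$ is odd and coprime to
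$\ell^{2i}-1$ for each prime power $\ell^i>1$ dividing $m$. Among weakly
group-theoretical modular categories, this criterion holds for every $N$. As a
consequence, every fusion category of dimension $p^aq^br$ is weakly
group-theoretical. The main tool is a block orthogonality theorem for
$S$-matrices.
\end{abstract}

\maketitle

\section{Introduction}

A natural number can be written in exactly one way as
$$N=dm^2,\qquad d \text{ square-free},$$
and we keep this notation throughout. The \emph{almost square-free} (ASF) fusion
categories are those whose Frobenius-Perron dimension is an integer for which
$m$ is a prime power. Dong and Natale proved that a modular category is integral
and nilpotent whenever $m$ is a power of an odd prime \cite[Theorem 4.7]{DN}. We
ask for which numbers $N$ the same conclusion holds.

\medbreak
Our base field is $\Cc$. The word \emph{dimension}, applied to a weakly integral
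fusion category or to its objects, means Frobenius-Perron dimension.

\medbreak
The theorem of Dong and Natale has been extended in several directions. Ostrik
and Yu showed that integral ASF modular categories are nilpotent also when $m$
is even \cite{OY}. Burciu and Palcoux showed that, in any integral modular
category, the primes dividing $N$ only once split off in a pointed factor
\cite{BP}. See \cite{Bu,Yu26} for results under hypotheses on the dimensions of
the simple objects.

When $m$ has several prime divisors, the first difficulty is to show that the
category is weakly group-theoretical. Natale proved this when $m=p^aq^b$
\cite[Theorem 7.4]{Na14}. It is also known when $N=cp^2q^2r^2$ with $c$
square-free and prime to $pqr$ \cite{CP,ZD}. For fusion categories without a
braiding, Etingof, Nikshych and Ostrik treated the dimensions $p^aq^b$, $pqr$
and $60$ \cite{ENO11}.

\medbreak
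Consider the condition
\begin{equation}\tag{$*$}\label{star}
\gcd\Big(m,\ 2\prod_{\ell^i\mid m}(\ell^{2i}-1)\Big)=1,
\end{equation}
where the product runs over the prime powers $\ell^i>1$ dividing $m$. Our first
main result is the following.

\begin{theorem1}
Let $N=dm^2$ with $d$ square-free.

(i) If \eqref{star} fails, then some solvable modular category of dimension $N$
is not both integral and nilpotent. Unless $N$ is a power of $2$, it can be
chosen non-nilpotent.

(ii) If \eqref{star} holds, then every weakly group-theoretical modular category
of dimension $N$ is integral and nilpotent.

(iii) If \eqref{star} holds and $m$ divides $p^aq^br$ for some primes $p,q,r$
and $a,b\geq0$, then every modular category of dimension $N$ is integral and
nilpotent.
\end{theorem1}

Powers of odd primes satisfy \eqref{star}, so part (iii) contains
\cite[Theorem 4.7]{DN}. It also applies, for instance, to
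$m=5^2\cdot7\cdot17$. Part (i) shows that \eqref{star} cannot be weakened for
any $N$. Corollary \ref{pointed} gives the corresponding criterion for all
modular categories of dimension $N$ to be pointed.

\medbreak
Part (iii) rests on our second main result, which does not assume \eqref{star}.

\begin{theorem2}
Let $\C$ be a modular category of dimension $dm^2$, where $d$ is square-free and
$m$ divides $p^aq^br$ for some primes $p,q,r$ and $a,b\geq0$. Then $\C$ is
weakly group-theoretical. If every group of order dividing $m$ is solvable, for
instance if $m$ is odd, then $\C$ is solvable.
\end{theorem2}

It follows that every fusion category of dimension $p^aq^br$ is weakly
group-theoretical, and that Kaplansky's sixth conjecture holds for semisimple
Hopf algebras of these dimensions (Corollary \ref{fusion}). The bounds $1800$
and $33075$ of \cite{Na14}, below which weakly integral modular categories are
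weakly group-theoretical in general and in odd dimension, become $44100$ and
$1334025$ (Corollary \ref{small}).

\medbreak
The proofs in \cite{ENO11,Na14} follow Burnside: an orthogonality relation
produces a simple object whose dimension avoids one prime. With three primes,
two of them must be avoided at once. We achieve this by dividing the simple
objects into $r$-blocks and proving that the orthogonality relations of the
$S$-matrix hold block by block when the twists have different $r$-parts (Theorem
\ref{orth}). The models from finite group theory are Osima's theorem on block
idempotents \cite{Os}, Brauer's blocks of defect one \cite{Br}, and their use by
Brauer and Tuan \cite{BT}. There is no group ring in our setting, and we work
instead with the Grothendieck ring and the action of braids on tensor powers.

\medbreak
We expect part (iii) of Theorem \ref{main} to hold with no restriction on the
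factorization of $m$, but we have not proved this. By part (ii), a
counterexample would be a weakly integral fusion category that is not weakly
group-theoretical. Whether such categories exist is \cite[Question 2]{ENO11}.

\medbreak
Section \ref{prel} collects the results that we quote. Section \ref{blocks}
develops the theory of blocks. Theorem \ref{wgt} is proved in Section
\ref{three}, and Theorem \ref{main} in Section \ref{nilp}.

\section{Preliminaries}\label{prel}

General references are \cite{EGNO,DGNO10}. Note that an integer $t$ divides $m$
if and only if $t^2$ divides $N$. In particular, replacing $N$ by a divisor
replaces $m$ by a divisor.

\subsection{Nilpotent and weakly group-theoretical fusion categories}
Let $\C$ be a fusion category. We write $\Irr(\C)$ for its set of simple objects
up to isomorphism, $\C_{pt}$ for its largest pointed subcategory, and $\C_{ad}$
for the subcategory generated by all $X\otimes X^*$ with $X$ simple. Put
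$\C^{(0)}=\C$ and $\C^{(j+1)}=(\C^{(j)})_{ad}$. Then $\C$ is \emph{nilpotent} if
$\C^{(j)}=\vect$ for some $j$. The category $\Rep G$ is nilpotent exactly when
the group $G$ is \cite{GN}.

A fusion category is \emph{weakly group-theoretical} if it is Morita equivalent
to a nilpotent one. It is \emph{solvable} if the latter can be built from
$\vect$ by extensions by cyclic groups. Both classes are closed under Deligne
products, subcategories and quotients, and both contain the braided nilpotent
fusion categories \cite[Propositions 4.1 and 4.5]{ENO11}.

Suppose that $\C$ is \emph{weakly integral}, that is, $\FPdim\C\in\Zz$. Then
$(\FPdim X)^2\in\Zz$ for all simple $X$, and $\C_{ad}$ is integral. Moreover
$\C$ has a spherical structure whose dimensions are the Frobenius-Perron
dimensions \cite[Propositions 8.23, 8.24 and 8.27]{ENO05}. We always use this
structure, on which none of our conclusions about $\C$ depends. With it, every
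non-degenerate braided $\C$ is modular.

\subsection{Tannakian subcategories}\label{tann}
A prime denotes the M\"uger centralizer. Let $\C$ be a weakly integral modular
category. Then $\C_{ad}=(\C_{pt})'$, and
$\FPdim\D\,\FPdim\D'=\FPdim\C$ for each fusion subcategory $\D$. If $\D$ is
non-degenerate, then so is $\D'$, and $\C\cong\D\boxtimes\D'$
\cite[Section 3]{DGNO10}. A symmetric fusion category with no nontrivial
Tannakian subcategory is $\vect$ or $\svect$.

Let $\E\cong\Rep G$ be a Tannakian subcategory of $\C$. The neutral component
$\C_G^0$ of the de-equivariantization is modular, of integer dimension
$\FPdim\C/|G|^2$, and $\E'\cong(\C_G^0)^G$ \cite[Section 4.4]{DGNO10}. If
$\C_G^0$ is weakly group-theoretical, then so is $\C$. If $\C_G^0$ and $G$ are
solvable, then so is $\C$ \cite[Proposition 4.1]{Na14}. We also need the
following result.

\begin{theorem}[{\cite[Theorem 1.1]{Na18}}]\label{core}
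If $\C$ is integral and weakly group-theoretical, and $\Rep G$ is a maximal
Tannakian subcategory of $\C$, then $\C_G^0$ is pointed.
\end{theorem}

\subsection{Modular data}\label{data}
Let $\C$ be a modular category with braiding $c$ and twist $\theta$. Write $d_X$
for the categorical dimension of $X$, and $\dim\C=\sum_{X\in\Irr(\C)}d_X^2$. The
twists of simple objects are roots of unity. Let $n$ be the order of
$T=\operatorname{diag}(\theta_X)$. The symmetric matrix
\begin{equation}\label{bal}
S_{XY}=\operatorname{tr}(c_{Y,X}c_{X,Y})
=\sum_{W\in\Irr(\C)}\dim\Hom(W,X\otimes Y)\,d_W\,
\frac{\theta_W}{\theta_X\theta_Y}
\end{equation}
satisfies $S_{X^*Y}=\overline{S_{XY}}$ and $S\overline S=(\dim\C)\id$.

The ring homomorphisms from the Grothendieck ring $K$ of $\C$ to $\Cc$ are the
distinct maps $h_Y$, $Y\in\Irr(\C)$, given by $h_Y(X)=S_{XY}/d_Y$. Their values
are algebraic integers. Put
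$$f_Y=\sum_{X\in\Irr(\C)}h_Y(X)h_Y(X^*)=\frac{\dim\C}{d_Y^2}.$$
If $\C$ is weakly integral, this algebraic integer lies in $\Zz$. Let
$e_Y\in K\otimes\Cc$ be the idempotent with $h_W(e_Y)=\delta_{W,Y}$. For
$z\in K\otimes\Cc$, the coefficient of a simple object $X$ in $z$ is
\begin{equation}\label{coef}
[z:X]=\sum_{Y\in\Irr(\C)}\frac{h_Y(z)\,h_Y(X^*)}{f_Y}.
\end{equation}
These facts can be found in \cite[Chapter 8]{EGNO}. We use two deeper ones.

\begin{theorem}\label{cong}
(i) The entries of $S$ lie in $\Qq(\zeta_n)$, and the projective representation
of $\operatorname{SL}_2(\Zz)$ defined by $S$ and $T$ factors through
$\operatorname{SL}_2(\Zz/n)$ \cite[Proposition 5.7 and Theorem 6.8]{NS}.

(ii) If $\C$ is weakly integral, every prime dividing $\dim\C$ divides $n$
\cite[Theorem 3.9]{BNRW}.
\end{theorem}

\section{The blocks of a modular category}\label{blocks}

In this section $\C$ is any modular category and $r$ is a prime number. Fix a
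prime ideal $\rr$ of $\Zz[\zeta_n]$ above $r$, let $\Oo$ be the localization at
$\rr$, and put $K_\Oo=K\otimes\Oo$.

We say that simple objects $X$ and $Y$ lie in the same \emph{$r$-block} if
$h_X(Z)\equiv h_Y(Z)\pmod\rr$ for all $Z\in\Irr(\C)$. The same congruence then
holds on all of $K_\Oo$. The block $B_0$ containing $\1$ is the \emph{principal}
block. For a block $B$, put $e_B=\sum_{Y\in B}e_Y$.

\begin{lemma}\label{idem}
The idempotent $e_B$ belongs to $K_\Oo$.
\end{lemma}

\begin{proof}
For each $Y\notin B$ choose a simple object $Z_Y$ such that
$h_Y(Z_Y)\not\equiv h_X(Z_Y)$ for $X\in B$. Let
$y=\prod_{Y\notin B}(Z_Y-h_Y(Z_Y))\in K_\Oo$. Then $h_Y(y)=0$ for $Y\notin B$,
while $h_X(y)$ is a unit of $\Oo$ for $X\in B$. Evaluating all the characters
gives $e_B=1-\prod_{X\in B}\big(1-y/h_X(y)\big)$.
\end{proof}

The operator in the next proof is a braided form of the rotation whose traces
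are the generalized Frobenius-Schur indicators of \cite{NS}. Congruences for
traces of rotations are also used in \cite{DB}. Here we use the degrees of the
eigenvalues.

\begin{lemma}\label{rot}
There is an integer $\kappa\geq1$, depending only on $\C$, with the following
property. Let $X,U$ be simple objects such that $r$ divides the order of
$\theta_X/\theta_U$. Then, for every object $Z$ and every $j\geq0$,
$$r^j\ \text{ divides }\ \kappa\,\dim\Hom(X,U\otimes Z^{\otimes r^j}).$$
\end{lemma}

\begin{proof}
Choose bases of the spaces $\Hom(W,W_1\otimes W_2)$ for simple $W,W_1,W_2$. The
associativity, the braiding and the twist are then described by finitely many
complex numbers. Let $F$ be the field they generate, and let $F_0$ be the
algebraic closure of $\Qq$ in $F$. Since $F$ is finitely generated, $F_0$ is a
number field. Put $\kappa=[F_0:\Qq]$.

Let $t=r^j$, and consider the automorphism
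$$\rho=(c_{Z,U}c_{U,Z}\otimes\id)\circ
(\id_U\otimes c_{Z^{\otimes(t-1)},Z})\circ(\id\otimes\theta_Z)$$
of $U\otimes Z^{\otimes t}$. Its underlying braid is
$\sigma_1^2\sigma_2\cdots\sigma_t$, and the $t$-th power of this braid is the
full twist on $t+1$ strands. In $\rho^t$, each strand labelled $Z$ also receives
$\theta_Z$ exactly once. By the ribbon axiom,
$$\rho^t=\theta_{U\otimes Z^{\otimes t}}\circ(\theta_U^{-1}\otimes\id).$$
Thus composition with $\rho$ is an operator on
$V=\Hom(X,U\otimes Z^{\otimes t})$ whose $t$-th power is the scalar
$\theta_X/\theta_U$. Each of its eigenvalues $\xi$ is therefore a root of unity
of order divisible by $r^{j+1}$. Hence $r^j$ divides $[\Qq(\xi):\Qq]$, which in
turn divides $\kappa\,[F_0(\xi):F_0]$.

In a basis of $V$ made of fusion trees, the operator has entries in $F$. The
coefficients of its characteristic polynomial are algebraic, so they lie in
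$F_0$. Each irreducible factor over $F_0$ has degree $[F_0(\xi):F_0]$ for some
eigenvalue $\xi$. Adding these degrees shows that $r^j$ divides $\kappa\dim V$.
\end{proof}

We can now prove the analogue of Osima's theorem. Raising an idempotent to
$r$-th powers is a familiar device for group algebras; see \cite{Ku}.

\begin{theorem}\label{orth}
Let $B$ be an $r$-block, and let $X,U$ be simple objects such that $r$ divides
the order of $\theta_X/\theta_U$. Then
$$\sum_{Y\in B}S_{UY}\,\overline{S_{XY}}=0.$$
\end{theorem}

\begin{proof}
Define an $\Oo$-linear map $\phi:K_\Oo\to\Oo$ by $\phi(z)=\kappa\,[Uz:X]$. By
\eqref{coef}, the sum in the statement equals $(\dim\C)\,\phi(e_B)/\kappa$. So
we must show that $\phi(e_B)=0$.

By Lemma \ref{idem}, $e_B=\sum_Za_ZZ$ with $a_Z\in\Oo$. Fix $j\geq0$ and let
$t=r^j$. For a word $w=(Z_1,\dots,Z_t)$ in the simple objects, put
$a_w=a_{Z_1}\cdots a_{Z_t}$ and $Z_w=Z_1\otimes\dots\otimes Z_t$. Then
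$$\phi(e_B)=\phi(e_B^{\,t})=\sum_wa_w\,\phi(Z_w).$$
As $K$ is commutative, the summand is unchanged when $w$ is rotated cyclically.

Consider an orbit of rotation, of size $r^i$. A word $w$ in it consists of
$r^{j-i}$ copies of a shorter word $u$, so $Z_w=Z_u^{\otimes r^{j-i}}$. By Lemma
\ref{rot}, $r^{j-i}$ divides $\phi(Z_w)$. The orbit therefore contributes
$r^ia_w\phi(Z_w)\in r^j\Oo$. Hence $\phi(e_B)\in r^j\Oo$ for every $j$, and
$\phi(e_B)=0$.
\end{proof}

\begin{remark}
If $f_Y$ is a unit of $\Oo$, then $e_Y\in K_\Oo$, so $\{Y\}$ is a block. Taking
$U=\1$, we find that $S_{XY}=0$ whenever $r$ divides the order of $\theta_X$.
This corresponds to the vanishing of characters of defect zero on $r$-singular
elements.
\end{remark}

\begin{lemma}\label{sing}
If $r$ divides $n$, then the principal $r$-block contains an object whose twist
has order divisible by $r$.
\end{lemma}

\begin{proof}
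Write $n=r^sn'$ with $r\nmid n'$. Choose $j$ with $j\equiv1\pmod{r^s}$ and
$j\equiv0\pmod{n'}$, so that $\theta_X^j$ is the $r$-part of $\theta_X$. Let $E$
be the diagonal projection of $\Cc^{\Irr(\C)}$ onto the span $V_0$ of $B_0$.
Theorem \ref{orth} says that $SES^{-1}$ commutes with $T^j$. Hence $E$ commutes
with $R=S^{-1}T^jS$, and $V_0$ is stable under both $T^j$ and $R$.

The operators $T$ and $S^{-1}TS$ represent the matrices
$x=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$y=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$, which satisfy
$xyx=yxy$. The relation $x^jy^jx^j=y^jx^jy^j$ holds modulo $r^s$ and modulo
$n'$. By Theorem \ref{cong} (i), there is a nonzero scalar $\lambda$ such that
$$\lambda\,T^jRT^j=RT^jR.$$

Suppose that the lemma is false. Then $T^j$ is the identity on $V_0$, so $R$
acts on $V_0$ as the scalar $\lambda$. Applying this to the basis vector $\1$
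gives $T^jS\1=\lambda S\1$. The coordinates of $S\1$ are the nonzero numbers
$d_X$. Thus $\theta_X^j=\lambda=\theta_\1^j=1$ for every simple $X$. This means
that $n$ divides $j$, which is impossible because $j\equiv1\pmod r$.
\end{proof}

The following result plays the role of Brauer's theorem on the degrees of
characters in a block of defect one.

\begin{proposition}\label{height}
Suppose that $\C$ is weakly integral and that $r^4$ does not divide
$N=\FPdim\C$. Suppose also that $\C$ is integral or that $r$ is odd. If
$Y\in B_0$ and $d_Y\in\Zz$, then $r$ does not divide $d_Y$.
\end{proposition}

\begin{proof}
Let $n'$ be the part of $n$ prime to $r$. The group
$I=\operatorname{Gal}(\Qq(\zeta_n)/\Qq(\zeta_{n'}))$ is the inertia group of
$\rr$. It acts on $\Irr(\C)$ by the rule $h_{\sigma W}=\sigma\circ h_W$. This
action preserves each block, because $I$ acts trivially modulo $\rr$. It also
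preserves the integers $f_W$.

Let $\Omega_W$ be the orbit of $W$, and put $t_W=|\Omega_W|$. The values of
$h_\1$ on simple objects are square roots of integers. So $t_\1$ is a power of
$2$, and $t_\1=1$ if $\C$ is integral. In either case $r\nmid t_\1$.

Assume that $r$ divides $d_Y$. Then $r^2$ does not divide $f_Y=N/d_Y^2$. Also
$f_Y\neq f_\1$, so the orbits $\Omega_Y$ and $\Omega_\1$ are disjoint. Consider
the element
$$z=t_Yd_Y^2\sum_{W\in\Omega_\1}e_W-t_\1\sum_{W\in\Omega_Y}e_W.$$
By \eqref{coef}, $[z:X]=\alpha_X/f_Y$, where
$$\alpha_X=t_Y\sum_{W\in\Omega_\1}h_W(X^*)-t_\1\sum_{W\in\Omega_Y}h_W(X^*).$$
The algebraic integer $\alpha_X$ is fixed by $I$, so it lies in
$\Zz[\zeta_{n'}]$. Both orbits are contained in $B_0$, so
$\alpha_X\equiv0\pmod\rr$. Since $r$ is unramified in $\Qq(\zeta_{n'})$, it
follows that $\alpha_X\in r\Oo\subseteq f_Y\Oo$.

Thus $z\in K_\Oo$, and therefore $h_\1(z)\equiv h_Y(z)\pmod\rr$. But
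$h_\1(z)=t_Yd_Y^2$ is divisible by $r$, while $h_Y(z)=-t_\1$ is not. This
contradiction proves the proposition.
\end{proof}

\section{Modular categories of dimension $d(p^aq^br)^2$}\label{three}

\emph{Until Theorem \ref{wgt}, we assume that $\C$ is a modular category of
dimension $N=dm^2$ with no nontrivial Tannakian subcategory and no nontrivial
pointed non-degenerate subcategory.}

\medbreak
Every symmetric subcategory of $\C$ is $\vect$ or $\svect$, and so is contained
in $\C_{pt}$. This applies to the M\"uger center of $\C_{pt}$. If that center is
$\vect$, then $\C_{pt}$ is non-degenerate, hence trivial. If it is $\svect$,
then $\C_{pt}\cong\svect\boxtimes\B$ with $\B$ pointed and non-degenerate
\cite[Proposition 2.6]{ENO11}, and $\B$ is trivial. Therefore $\C_{pt}$ is
$\vect$ or $\svect$.

Let $\Gamma=\Irr(\C_{pt})$, a group of order $g\in\{1,2\}$. The integral
category $\C_{ad}=(\C_{pt})'$ contains $\C_{pt}$ and has dimension $N/g$. If
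$g=2$, let $\delta$ be the generator of $\Gamma$. Then $\theta_\delta=-1$, and
for all simple $Y,Z$ we have
\begin{equation}\label{sign}
S_{\delta\otimes Y,Z}=h_Z(\delta)\,S_{YZ},\qquad
h_Z(\delta)=\begin{cases}1,&Z\in\C_{ad},\\-1,&Z\notin\C_{ad}.\end{cases}
\end{equation}
For simple $Y\in\C_{ad}$ we have $\theta_{\delta\otimes Y}=-\theta_Y$. Hence
$\Gamma$ acts freely on $\Irr(\C_{ad})$ by tensor product. This action preserves
dimensions, and $S_{YZ}$ depends only on the orbits of $Y,Z\in\Irr(\C_{ad})$.

The next two lemmas are versions of known results; see \cite[Section 3]{Yu20}
and \cite[Section 7]{ENO11}, respectively. We prove them in the form needed
here.

\begin{lemma}\label{div}
If $Y\in\Irr(\C_{ad})$, then $g\,d_Y$ divides $m$.
\end{lemma}

\begin{proof}
We have $\sum_{Z\in\Irr(\C_{ad})}|S_{YZ}|^2=N/g$. For $g=1$ this is the unitarity
of $S/\sqrt N$. For $g=2$ it follows from \eqref{sign} and the orthogonality of
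the rows of $S$ indexed by $Y$ and $\delta\otimes Y$. Hence
$$\frac{N}{(g\,d_Y)^2}=\sum_{Z\in\Irr(\C_{ad})/\Gamma}|h_Y(Z)|^2,$$
and the right-hand side is an algebraic integer.
\end{proof}

\begin{lemma}\label{burn}
The dimension of a non-invertible simple object of $\C_{ad}$ has at least two
distinct prime divisors.
\end{lemma}

\begin{proof}
Suppose that $X\in\Irr(\C_{ad})$ has dimension $\ell^k>1$, with $\ell$ prime. Let
$\D\subseteq\C_{ad}$ be the fusion subcategory generated by $X$ and $\C_{pt}$.
Its M\"uger center is symmetric and contains $\C_{pt}$, so it equals $\C_{pt}$.
In particular $X$ does not centralize $\D$. By \eqref{bal}, there is a simple
object $Z\in\D$ with $h_X(Z)\neq d_Z$.

The element $R_\D=\sum_{Y\in\Irr(\D)}d_YY$ satisfies $ZR_\D=d_ZR_\D$. Therefore
$h_X(R_\D)=0$, that is,
$$\sum_{Y\in\Irr(\D)/\Gamma}d_Y\,h_X(Y)=0.$$
The orbit $\Gamma$ contributes $1$ to this sum. Since $1/\ell$ is not an
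algebraic integer, there is a non-invertible $Y\in\Irr(\D)$ with
$\ell\nmid d_Y$ and $S_{XY}\neq0$.

The algebraic integer $S_{XY}$ is divisible by the coprime integers $d_X$ and
$d_Y$. So $S_{XY}/(d_Xd_Y)$ is a nonzero algebraic integer. By \eqref{bal}, it
is also an average, with rational weights, of the eigenvalues of
$c_{Y,X}c_{X,Y}$, which are roots of unity. All its conjugates have absolute
value at most $1$, and its norm is a nonzero integer. Hence it has absolute
value $1$, and $c_{Y,X}c_{X,Y}$ is a scalar.

It follows that $Y\otimes Y^*$ centralizes $X$ \cite[Proposition 3.22]{DGNO10}.
Thus $Y\otimes Y^*$ lies in the M\"uger center $\C_{pt}$ of $\D$, and it is the
sum of the elements of $\Gamma$ that fix $Y$. As $\Gamma$ acts freely,
$Y\otimes Y^*\cong\1$. This is a contradiction.
\end{proof}

\begin{proposition}\label{minimal}
If $m$ divides $p^aq^br$, where $p,q,r$ are primes, then $\C_{ad}=\C_{pt}$.
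\end{proposition}

\begin{proof}
Suppose that $\C_{ad}\neq\C_{pt}$. Let $\Sigma\neq\emptyset$ be a set of
representatives of the $\Gamma$-orbits of non-invertible simple objects of
$\C_{ad}$. Then
$$N/g^2=1+\sum_{Y\in\Sigma}d_Y^2.$$
By Lemma \ref{div}, the integer $m/g$ has a prime divisor $\ell$. The displayed
equation gives $Y\in\Sigma$ with $\ell\nmid d_Y$. By Lemmas \ref{div} and
\ref{burn}, $m/g$ then has at least three prime divisors.

Consequently $p,q,r$ are distinct, $r$ divides $m/g$, and $r^2\nmid m$. In
particular $r^4\nmid N$. If $g=2$, then $r$ is odd. If $g=1$, then $\C=\C_{ad}$
is integral. So the hypotheses of Proposition \ref{height} are satisfied.

\medbreak
Let $B_0$ be the principal $r$-block. It is contained in $\Irr(\C_{ad})$. Indeed,
if $g=2$ and $Y\in B_0$, then $h_Y(\delta)\equiv1\pmod\rr$, and this forces
$h_Y(\delta)=1$ because $r$ is odd. By Proposition \ref{height}, $r\nmid d_Y$
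for all $Y\in B_0$.

By Theorem \ref{cong} (ii) and Lemma \ref{sing}, there is $X\in B_0$ whose twist
has order divisible by $r$. Theorem \ref{orth}, with $U=\1$, gives
\begin{equation}\label{degree}
\sum_{Y\in B_0}d_Y\,h_X(Y)=0.
\end{equation}

The subgroup $\Gamma_0=\Gamma\cap B_0$ of $\Gamma$ preserves $B_0$. To see this,
suppose that $g=2$ and $\delta\in B_0$. For $Y\in B_0$ and $Z$ simple,
\eqref{sign} yields
$$h_{\delta\otimes Y}(Z)=h_Z(\delta)h_Y(Z)\equiv h_Z(\delta)\,d_Z
=h_\delta(Z)\equiv d_Z\pmod\rr.$$
Since $X\in\C_{ad}$, the summand in \eqref{degree} is constant on the orbits of
$\Gamma_0$, and these orbits all have size $|\Gamma_0|$. Dividing by
$|\Gamma_0|$, we obtain
$$1+\sum_Yd_Y\,h_X(Y)=0,$$
where $Y$ runs over representatives of the $\Gamma_0$-orbits of non-invertible
objects in $B_0$.

Hence $B_0$ contains a non-invertible object $Y$ with $p\nmid d_Y$. We know that
$r\nmid d_Y$ and that $d_Y$ divides $m$. Therefore $d_Y$ is a power of $q$,
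contrary to Lemma \ref{burn}.
\end{proof}

We now drop the standing assumptions on $\C$.

\begin{theorem}\label{wgt}
Let $\C$ be a modular category of dimension $dm^2$, where $d$ is square-free and
$m$ divides $p^aq^br$ for some primes $p,q,r$ and $a,b\geq0$. Then $\C$ is
weakly group-theoretical. If every group of order dividing $m$ is solvable, for
instance if $m$ is odd, then $\C$ is solvable.
\end{theorem}

\begin{proof}
We use induction on $N=dm^2$. The hypotheses are inherited by the divisors of
$N$.

If $\C$ has a nontrivial Tannakian subcategory $\Rep G$, then $|G|$ divides $m$,
and the induction hypothesis applies to $\C_G^0$. Both assertions pass from
$\C_G^0$ to $\C$, by Subsection \ref{tann}. If $\C$ has a nontrivial pointed
non-degenerate subcategory $\B$, then $\C\cong\B\boxtimes\B'$, and the induction
hypothesis applies to $\B'$.

In the remaining case $\C_{ad}$ is pointed, by Proposition \ref{minimal}. Then
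$\C$ is braided and nilpotent, hence solvable. The assertion for odd $m$ follows
from the Feit-Thompson theorem.
\end{proof}

\begin{corollary}\label{fusion}
Let $p,q,r$ be primes. A fusion category $\A$ of dimension $p^aq^br$ is weakly
group-theoretical, and it is solvable if its dimension is odd. For every simple
object $X$, the ratio $\FPdim\A/\FPdim X$ is an algebraic integer. In
particular, the dimension of each simple module over a semisimple Hopf algebra
$H$ of dimension $p^aq^br$ divides $\dim H$.
\end{corollary}

\begin{proof}
The Drinfeld center of $\A$ is modular of dimension $(p^aq^br)^2$, and $\A$ is a
quotient of it. So the first assertion follows from Theorem \ref{wgt}. The
divisibility holds in every weakly group-theoretical fusion category
\cite[Theorem 1.5]{ENO11}.
\end{proof}

\begin{corollary}\label{small}
Weakly integral fusion categories of dimension less than $210$, and weakly
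integral modular categories of dimension less than $44100$, are weakly
group-theoretical. Modular categories of odd dimension less than $1334025$ are
solvable.
\end{corollary}

\begin{proof}
A natural number which divides no $p^aq^br$ either has four prime divisors or is
divisible by the squares of three primes. The least such number is $210$, and
the least odd one is $1155$. Their squares are $44100$ and $1334025$.
\end{proof}

\begin{remark}
Our method looks for a simple object of prime power dimension. With a fourth
prime such an object need not exist. The center of $\Rep\mathbb A_7$ has
$m=2^3\cdot3^2\cdot5\cdot7$, and neither the nontrivial character degrees nor
the nontrivial class sizes of $\mathbb A_7$ are prime powers.
\end{remark}

\section{The dimensions that force nilpotency}\label{nilp}

A \emph{metric group} $(A,\varphi)$ is a finite abelian group with a
non-degenerate quadratic form. We write $\C(A,\varphi)$ for the corresponding
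pointed modular category. Metric groups of every order exist.

\begin{lemma}\label{isom}
Let $(A,\varphi)$ be a metric $\ell$-group, with $\ell$ prime. Suppose that it
has an isometry $\alpha$ of odd prime order $s\neq\ell$. Then there is $i\geq1$
such that $\ell^{2i}$ divides $|A|$ and $s$ divides $\ell^{2i}-1$.
\end{lemma}

\begin{proof}
Let $\beta$ be the non-degenerate symmetric bicharacter associated with
$\varphi$. The bicharacter
$$\omega(x,y)=\beta(\alpha x,y)\,\beta(x,\alpha y)^{-1}
=\beta((\alpha-\alpha^{-1})x,y)$$
is alternating. Its radical is $\ker(\alpha^2-1)$. As $s$ is odd, this is the
subgroup $A^\alpha\neq A$ of fixed points. Thus $A/A^\alpha$ carries a
non-degenerate alternating bicharacter, so its order is a square $\ell^{2i}>1$.
Counting the orbits of $\alpha$ gives $|A|\equiv|A^\alpha|\pmod s$. Hence
$\ell^{2i}\equiv1\pmod s$.
\end{proof}

Let a finite group $G$ act on $\C(A,\varphi)$ by braided autoequivalences, and
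hence on $A$ by isometries. Put $A_0=A$, and let $A_{j+1}=[A_j,G]$ be the
subgroup generated by all $\gamma x-x$ with $\gamma\in G$ and $x\in A_j$.

\begin{lemma}\label{equiv}
The equivariantization $\C(A,\varphi)^G$ is nilpotent if and only if $G$ is
nilpotent and $A_j=0$ for some $j$.
\end{lemma}

\begin{proof}
For a fusion subcategory $\D$ of $\C(A,\varphi)^G$, let $\supp\D$ be the set of
elements of $A$ occurring in the underlying objects of $\D$. This is a
$G$-stable subgroup of $A$, and it is zero exactly when $\D\subseteq\Rep G$.

The underlying object of a simple equivariant object is a multiple of the sum of
a $G$-orbit in $A$. Therefore $\supp\D_{ad}=[\supp\D,G]$, and the $j$-th term of
the descending central series of $\C(A,\varphi)^G$ has support $A_j$. The lemma
follows, since $\Rep G$ is nilpotent exactly when $G$ is.
\end{proof}

\begin{proposition}\label{suff}
If \eqref{star} holds, then every weakly group-theoretical modular category $\C$
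of dimension $N$ is integral and nilpotent.
\end{proposition}

\begin{proof}
Since $m$ is odd, $4$ does not divide $N$. Hence $\C$ is integral
\cite[Corollary 3.2]{DN}. Let $\E\cong\Rep G$ be a maximal Tannakian
subcategory. By Theorem \ref{core}, $\C_G^0\cong\C(A,\varphi)$ for a metric group
with $N=|G|^2|A|$. In particular $|G|$ divides $m$.

By \eqref{star}, no prime divisor of $|G|$ divides $\ell^i-1$ for a prime power
$\ell^i>1$ dividing $|G|$. A theorem of Pazderski \cite{Pa} states that every
group of such an order is nilpotent.

Let $A(\ell)$ be the Sylow $\ell$-subgroup of $A$, which is again a metric
group. Suppose that the image of $G$ in its group of isometries has an element
of prime order $s\neq\ell$. Then $s$ divides $m$, so $s$ is odd. Lemma
\ref{isom} gives $i\geq1$ with $\ell^i\mid m$ and $s\mid\ell^{2i}-1$, contrary
to \eqref{star}. So $G$ acts on each $A(\ell)$ through an $\ell$-group. It
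follows that $A_j=0$ for large $j$. By Lemma \ref{equiv},
$\E'\cong\C(A,\varphi)^G$ is nilpotent.

\medbreak
It remains to pass from $\E'$ to $\C$. For any fusion subcategory $\D$ of $\C$,
a simple object $X$ lies in $(\D_{ad})'$ exactly when $X\otimes X^*\in\D'$
\cite[Proposition 3.25]{DGNO10}. Hence $((\D_{ad})')_{ad}\subseteq\D'$. Choose
$k$ with $\E^{(k)}=\vect$, so that $\C=(\E^{(k)})'$. Induction on $j$ gives
$\C^{(j)}\subseteq(\E^{(k-j)})'$ for $0\leq j\leq k$. Thus
$\C^{(k)}\subseteq\E'$, and $\C$ is nilpotent.
\end{proof}

For the converse we gauge a cyclic group of isometries, as in \cite{CGPW}. The
anisotropic case below, for $i=1$, gives the categories of \cite{GPR}.

\begin{lemma}\label{gauge}
Let $(A,\varphi)$ be a metric group of odd order, and let $\alpha$ be an
isometry of prime order $s$. There is a solvable non-pointed modular category
$\M(A,\alpha)$ of dimension $s^2|A|$. It is not nilpotent if $\alpha-1$ is
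invertible on $A$.
\end{lemma}

\begin{proof}
As $|A|$ is odd, $\C(A,\varphi)$ can be realized with trivial associativity and
with braiding given by the unique square root of the bicharacter $\beta$. So
$G=\langle\alpha\rangle$ acts strictly on it by braided autoequivalences. The
only obstruction to extending this action to a faithfully graded braided
$G$-crossed fusion category lies in $H^4(G,\Cc^\times)=0$
\cite[Theorems 1.3 and 7.12]{ENO10}.

Let $\M(A,\alpha)$ be the equivariantization of such an extension. By Subsection
\ref{tann}, it is modular and solvable, has dimension $s^2|A|$, and contains
$\C(A,\varphi)^G$. A nontrivial orbit of $G$ in $A$ gives a simple object of
dimension $s$. If $\alpha-1$ is invertible, then $A_j=A$ for all $j$, so
$\C(A,\varphi)^G$ is not nilpotent by Lemma \ref{equiv}.
\end{proof}

\begin{theorem}\label{main}
Let $N=dm^2$ with $d$ square-free.

(i) If \eqref{star} fails, then some solvable modular category of dimension $N$
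is not both integral and nilpotent. Unless $N$ is a power of $2$, it can be
chosen non-nilpotent.

(ii) If \eqref{star} holds, then every weakly group-theoretical modular category
of dimension $N$ is integral and nilpotent.

(iii) If \eqref{star} holds and $m$ divides $p^aq^br$ for some primes $p,q,r$
and $a,b\geq0$, then every modular category of dimension $N$ is integral and
nilpotent.
\end{theorem}

\begin{proof}
Part (ii) is Proposition \ref{suff}, and (iii) follows from (ii) and Theorem
\ref{wgt}. For (i) it suffices to find an example whose dimension divides $N$,
since we may take its Deligne product with a pointed modular category of any
dimension.

Suppose first that $m$ is even. If $N$ is a power of $2$, take an Ising modular
category, which has dimension $4$ and is not integral. If an odd prime $\ell$
divides $N$, take $\M(\Zz/\ell,-1)$, which has dimension $4\ell$ and is not
nilpotent.

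\medbreak
Suppose now that $m$ is odd. There are a prime power $Q=\ell^i>1$ and a prime
$s$, both dividing $m$, such that $s\mid Q^2-1$. Let $\psi$ be a nontrivial
additive character of $\Ff_Q$. If $s\mid Q-1$, choose $u\in\Ff_Q^\times$ of
order $s$, and put
$$A=\Ff_Q^2,\qquad\varphi(x,y)=\psi(xy),\qquad\alpha(x,y)=(ux,u^{-1}y).$$
If $s\mid Q+1$, choose $u\in\Ff_{Q^2}^\times$ of order $s$, and put
$$A=\Ff_{Q^2},\qquad\varphi(x)=\psi(x^{Q+1}),\qquad\alpha(x)=ux.$$
In both cases $\alpha$ is an isometry of order $s$ and $\alpha-1$ is invertible.
So $\M(A,\alpha)$ is not nilpotent. Its dimension $s^2Q^2$ divides $N$, because
$s\neq\ell$.
\end{proof}

\begin{remark}
Fusion categories of prime power dimension are nilpotent
\cite[Theorem 8.28]{ENO05}. So if we ask only for nilpotency, the criterion
becomes: \eqref{star} holds or $N$ is a power of $2$.

The categories in parts (ii) and (iii) are group-theoretical. They are Deligne
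products of modular categories of prime power dimension
\cite{DGNO07}, \cite[Remark 2.1]{DN}.
\end{remark}

Our last result extends \cite[Corollary 4.13]{DN}, which treats the dimension
$dq^4$.

\begin{corollary}\label{pointed}
Every weakly group-theoretical modular category of dimension $N$ is pointed if
and only if \eqref{star} holds and $N$ is not divisible by the fifth power of a
prime. If $m$ divides $p^aq^br$ for some primes $p,q,r$, the words ``weakly
group-theoretical'' may be omitted.
\end{corollary}

\begin{proof}
Assume the two conditions. By Theorem \ref{main} (ii), a weakly
group-theoretical modular category of dimension $N$ is a Deligne product of
integral modular categories, each of dimension dividing $\ell^4$ for some prime
$\ell$. Integral modular categories of dimension $\ell^4$ are pointed
\cite[Lemma 4.11]{DN}. The smaller powers of $\ell$ reduce to this case after
taking a product with a pointed modular category.

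Conversely, \eqref{star} is necessary by Theorem \ref{main} (i). Suppose that
\eqref{star} holds and $\ell^5\mid N$, so that $\ell$ is odd. The group
$\operatorname{SO}_3(\Ff_\ell)$ has order $\ell(\ell^2-1)$, so it contains an
element $\alpha$ of order $\ell$. Then $\M(\Ff_\ell^3,\alpha)$ has dimension
$\ell^5$ and is not pointed. Its product with a pointed modular category gives
an example of dimension $N$.

The last assertion follows from Theorem \ref{wgt}.
\end{proof}

\end{document}
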